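\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\D{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\bk{\mathbf{k}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{On non-abelian $\ell$-towers of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a rational prime $\ell$ and a uniform pro-$\ell$ group $G$ of dimension $d$. For abelian $G$, the $\ell$-adic valuation of the number of spanning trees at the $n$-th level of a $G$-tower of multigraphs is known to be eventually a polynomial in $\ell^n$ and $n$. In this paper, we treat arbitrary $G$. We attach a homogeneous polynomial over $\F_\ell$ to each tower and prove an exact Iwasawa formula when this polynomial has no nontrivial rational zero, as is always the case for $d=1$. We then show that some hypothesis is necessary: polynomial growth can fail over a bouquet whenever the Lie algebra of $G$ has a non-abelian solvable subalgebra, and it holds for all branched $G$-towers if and only if $G$ is abelian.
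\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{V} and \cite{MV2}, Valli\`eres and McGown--Valli\`eres studied towers of covers of a bouquet whose $n$-th level has Galois group $\Z/\ell^n\Z$. Writing $\kappa_n$ for the number of spanning trees at that level, Theorem 4.1 of \cite{MV2} states that
$$\ord_\ell(\kappa_n)=\mu\ell^n+\lambda n+\nu$$
for large $n$, where $\mu$ and $\lambda$ are read off from an explicit power series. Arbitrary base multigraphs were treated in \cite{Gonet} and \cite{MV3}. For $\Z_\ell^d$-towers, DuBose--Valli\`eres \cite{DV} and Kleine--M\"uller \cite{KM1} proved the analogue of a conjecture of Greenberg: there is a polynomial $P$ with rational coefficients and total degree at most $d$ such that
\begin{equation}\label{greenberg}
\ord_\ell(\kappa_n)=P(\ell^n,n)\quad\text{for large }n.
\end{equation}
Following \cite{GV} and \cite{KuM}, Kataoka \cite[Theorem 1.1]{Kataoka} recently established (\ref{greenberg}) for all branched $\Z_\ell^d$-towers. For non-abelian uniform groups, Kleine and M\"uller \cite{KM2} proved a main conjecture, but we know of no earlier formula for $\ord_\ell(\kappa_n)$. The nearest results concern number fields and have error terms. Perbet \cite{Perbet} estimates the class groups modulo $\ell^n$, and Lei \cite{Lei} and Liang--Lim \cite{LL} treat certain $\Z_\ell^{d-1}\rtimes\Z_\ell$-extensions.

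Here we allow any uniform pro-$\ell$ group $G$ of dimension $d$ and any base multigraph. To a $G$-tower we attach an integer $\mu\ge0$ and a form $\sigma\in\F_\ell[T_1,\ldots,T_d]$, whose degree we call $\lambda+1$. If $\sigma$ has no zero in $\F_\ell^d\smallsetminus\{0\}$, we prove that
$$\ord_\ell(\kappa_n)=\mu\ell^{dn}+(\lambda+1)\frac{\ell^d-1}{\ell-1}\sum_{i=0}^{n-1}\ell^{(d-1)i}-dn+\nu$$
for large $n$. Over a bouquet, the right side is a lower bound for every tower, and the condition on $\sigma$ is necessary for equality (Theorem \ref{main}). When $d=1$ the condition is automatic, and we recover the theorems of \cite{MV2} and \cite{MV3}.

One would like (\ref{greenberg}) to hold with no condition at all. We disprove this. If the Lie algebra of $G$ has a non-abelian solvable subalgebra, then there are $G$-towers of bouquets for which the main term is not $\mu\ell^{dn}$, and others for which no polynomial formula exists (Theorem \ref{failure}). This covers all non-abelian solvable $G$ and all open uniform subgroups of ${\rm GL}_m(\Z_\ell)$ and ${\rm SL}_m(\Z_\ell)$ with $m\ge2$. For branched towers the answer is complete: every non-abelian $G$ has a tower in which $\ord_\ell(\kappa_n)/\ell^{dn}$ does not even converge (Theorem \ref{branched}). Thus Kataoka's theorem characterizes $\Z_\ell^d$ among uniform groups. We do not decide whether (\ref{greenberg}) can fail without branching for the non-abelian groups not covered by Theorem \ref{failure}, such as the open uniform subgroups of the units of a noncommutative division algebra.

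We proceed as follows. In \S\ref{symbols}, we define symbols and relate them to a Banach algebra of Schneider and Teitelbaum. In \S\ref{dets}, we use them to compute valuations of determinants, and in \S\ref{towers} we deduce the exact formula. The counterexamples are constructed in \S\ref{bouquets} and \S\ref{ramified}, and \S\ref{examples} contains examples.

\section{Uniform groups and symbols}\label{symbols}

Throughout, $v_\ell$ is the valuation on $\overline{\Q}_\ell$ extending $\ord_\ell$, and $\varphi$ is Euler's function. We fix a uniform pro-$\ell$ group $G$ of dimension $d\ge1$ with topological generators $g_1,\ldots,g_d$, and we put $G_n=G^{\ell^n}$. We use the following standard facts (see Chapters 4, 6, 7 and 9 of \cite{DDMS}).
\begin{enumerate}
\item The group $G$ is torsion-free. The subgroup $G_{n-1}/G_n$ is central in $G/G_n$ and is an $\F_\ell$-vector space with basis $g_1^{\ell^{n-1}},\ldots,g_d^{\ell^{n-1}}$.
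\item The set $G$ is also a Lie algebra $L$, free over $\Z_\ell$ on $g_1,\ldots,g_d$, with $[L,L]\subseteq2\ell L$. The group law is given by the Campbell--Hausdorff series, $g^k=kg$ for $k\in\Z_\ell$, and conjugation by $x$ is $\exp(\ad x)$. The cosets of $G_n$ are the additive cosets of $\ell^nL$, and $gh\equiv g+h\pmod{\ell^nL}$ for $h\in G_{n-1}$.
\item The ring $\Lambda=\Z_\ell\llbracket G\rrbracket$ is a noetherian domain. With $b_i=g_i-1$ and $b^{\bk}=b_1^{k_1}\cdots b_d^{k_d}$, its elements have unique expansions $\sum c_{\bk}b^{\bk}$ with $c_{\bk}\in\Z_\ell$.
\end{enumerate}
Square brackets always denote the Lie bracket. For $i\ge2$, the endomorphism $(\ad x)^{i-1}/i!$ maps $L$ into $\ell L$. Hence, if $[x,y]=\ell^cz$ with $z\in L$, then
\begin{equation}\label{conj}
x^kyx^{-k}\equiv y+k\ell^cz\pmod{k\ell^{c+1}L}\qquad(k\in\Z_\ell).
\end{equation}

Let $R=\F_\ell[T_1,\ldots,T_d]$. For a nonzero $f=\sum c_{\bk}b^{\bk}\in\Lambda$, put $\mu(f)=\min v_\ell(c_{\bk})$. The \emph{symbol} $\sigma(f)\in R$ is the nonzero homogeneous part of lowest degree of
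$$\sum\bigl(\ell^{-\mu(f)}c_{\bk}\bmod\ell\bigr)T^{\bk}.$$
We call a form in $R$ \emph{anisotropic} if it has no zero in $\F_\ell^d\smallsetminus\{0\}$.

Given $n\ge1$, let $\zeta$ be a root of unity of order $\ell^n$, and set $K=\Q_\ell(\zeta)$, $\cO=\Z_\ell[\zeta]$, $\pi=\zeta-1$ and $t_i=b_i/\pi$. Let
$$\D=\Bigl\{\sum c_{\bk}t^{\bk}\ :\ c_{\bk}\in\cO,\ c_{\bk}\to0\Bigr\}.$$
All these objects depend on $n$. The set $\D$ is the unit ball of the completed distribution algebra of $G$ over $K$ for the norm with $\|b_i\|=|\pi|$. By Theorem 4.5 of \cite{ST}, applied with the valuation on $G$ in which the $g_i$ have value $1$ (value $2$ if $\ell=2$), the graded ring of that algebra is a polynomial ring over ${\rm gr}\,K$ in the classes of the $b_i$. Thus $\D$ is a ring containing $\Lambda$, and
$$\D/\pi\D=R,\qquad t_i\mapsto T_i.$$
Being $\pi$-adically complete and $\pi$-torsion-free, $\D$ is a left and right noetherian domain.

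\begin{lemma}\label{leading}
If $0\neq f\in\Lambda$ and $\varphi(\ell^n)>\deg\sigma(f)$, then $f=\ell^{\mu(f)}\pi^{\deg\sigma(f)}h$, where $h\in\D$ reduces to $\sigma(f)$.
\end{lemma}
\begin{proof}
We may assume $\mu(f)=0$. We have $f=\sum c_{\bk}\pi^{|\bk|}t^{\bk}$. If $|\bk|<\deg\sigma(f)$, then $c_{\bk}$ is divisible by $\ell$, hence by $\pi^{\varphi(\ell^n)}$. So only the terms with $|\bk|=\deg\sigma(f)$ survive modulo $\pi^{\deg\sigma(f)+1}$.
\end{proof}

Taking $n$ large, we see that $\mu(ff')=\mu(f)+\mu(f')$ and $\sigma(ff')=\sigma(f)\sigma(f')$.

For $\xi\in\F_\ell^d$, let $e_\xi\in K[G/G_n]$ be the central idempotent belonging to the character $g_i^{\ell^{n-1}}\mapsto\zeta^{\ell^{n-1}\xi_i}$ of $G_{n-1}/G_n$. The space $e_\xi K[G/G_n]$ has dimension $\ell^{d(n-1)}$.

\begin{lemma}\label{lattice}
The right action of $\Lambda$ on $e_\xi K[G/G_n]$ extends to $\D$ and preserves an $\cO$-lattice $V_\xi$. Each $T_i-\xi_i$ is nilpotent on $V_\xi/\pi V_\xi$.
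\end{lemma}
\begin{proof}
In $K[G/G_n]$, the element $t_i$ is diagonalizable with eigenvalues $(\zeta^a-1)/\pi\in\cO$. Its powers are therefore bounded, and so are the $t^{\bk}$. Summing series gives a continuous linear map $\D[1/\pi]\to K[G/G_n]$. On the dense subalgebra $K\Lambda$ it is the natural projection, so it is a ring homomorphism. Let $V_\xi$ be $e_\xi$ times the image of $\D$. The eigenvalues of $g_i$ on $V_\xi$ have the form $\zeta^a$ with $a\equiv\xi_i\pmod\ell$, so those of $t_i$ are congruent to $\xi_i$ modulo $\pi$.
\end{proof}

\section{$\ell$-adic valuations of determinants}\label{dets}

Call a square matrix over $\Lambda$ or $\D$ \emph{nonsingular} if it is invertible over the skew field of fractions. The maps $\mu$ and $\sigma$ extend to homomorphisms from the multiplicative group of the skew field of $\Lambda$ to $\Z$ and $\F_\ell(T_1,\ldots,T_d)^\times$. Composing with the Dieudonn\'e determinant defines $\mu(A)$ and $\sigma(A)$ for nonsingular $A\in M_r(\Lambda)$. They can be computed by Gaussian elimination. Indeed, by the Ore condition there is a product $U$ of elementary, permutation and nonsingular diagonal matrices over $\Lambda$ such that $UA$ is diagonal. In particular, $A$ is also nonsingular over $\D$.

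This definition imitates the determinant of Sato and Kashiwara \cite{SK} for pseudo-differential operators, and Proposition \ref{purity} below is the analogue of their invertibility criterion. The method of reducing lattices modulo $\pi$ is also familiar; see \cite{AW}.

Let $\p$ be a prime ideal of $R$, possibly $0$. For a finitely generated $\D$-module $N$ killed by a power of $\pi$, put
$$\len_\p(N)=\sum_i{\rm length}_{R_\p}(\pi^iN/\pi^{i+1}N)_\p\in\Z_{\ge0}\cup\{\infty\}.$$
By Schreier refinement, any finite filtration with quotients killed by $\pi$ gives the same value, so $\len_\p$ is additive in exact sequences. For nonsingular $A\in M_r(\D)$, let $M_A=\D^r/\D^rA$, and let $N_A$ be its $\pi$-power torsion submodule. A \emph{lattice} in $M_A[1/\pi]$ is a finitely generated $\D$-submodule spanning it over $K$; an example is $F_A=M_A/N_A$. We define
$$j(A)=\len_0(N_A)\quad\text{and}\quad m_\p(A)=\len_\p(F_A/\pi F_A).$$
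Every element of $F_A$ is killed by a nonzero element of $\D$, which may be taken outside $\pi\D$. Hence $m_0(A)=0$.

\begin{lemma}\label{additive}
One has $m_\p(A)=\len_\p(F/\pi F)$ for every lattice $F$ in $M_A[1/\pi]$. Moreover, for nonsingular $A$ and $B$,
$$m_\p(AB)=m_\p(A)+m_\p(B)\quad\text{and}\quad j(AB)=j(A)+j(B).$$
\end{lemma}
\begin{proof}
Let $F$ and $F'$ be lattices with $\len_\p(F/\pi F)$ finite. After scaling, $\pi^kF\subseteq F'\subseteq F$ for some $k$, so $\len_\p(F/F')$ is finite. Computing $\len_\p(F/\pi F')$ through $F'$ and through $\pi F$ gives $\len_\p(F'/\pi F')=\len_\p(F/\pi F)$. This proves the first claim.

There is an exact sequence $0\to M_A\to M_{AB}\to M_B\to0$. A lattice in $M_{AB}[1/\pi]$ induces an exact sequence of lattices, which stays exact modulo $\pi$. Thus $m_\p$ is additive. The sequence $0\to N_A\to N_{AB}\to N_B$ is exact as well. If $M'\subseteq M_{AB}$ is the preimage of $N_B$, then $M'/N_{AB}$ is a lattice in $M_A[1/\pi]$, and the cokernel of $N_{AB}\to N_B$ is its quotient by $F_A$. Since $m_0(A)=0$, this cokernel has $\len_0=0$, and $j$ is additive.
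\end{proof}

\begin{proposition}\label{purity}
Let $A\in M_r(\Lambda)$ be nonsingular. Then $\mu(A)\ge0$, and $\sigma(A)$ is a homogeneous polynomial. For large $n$, we have
$$j(A)=\mu(A)\varphi(\ell^n)+\deg\sigma(A),$$
and $m_\p(A)=0$ for every prime $\p$ not containing $\sigma(A)$.
\end{proposition}
\begin{proof}
For the $1\times1$ matrix $\pi^kh$ with $h\notin\pi\D$, the torsion submodule is $\D h/\D\pi^kh\simeq\D/\pi^k\D$, with quotient $\D/\D h$. So for large $n$, Lemma \ref{leading} gives the formula for $j(A)$ and the equality
\begin{equation}\label{divisor}
m_\p(A)=\ord_\p\sigma(A)\quad\text{for all $\p$ of height one}
\end{equation}
when $A$ is diagonal. Both are trivial for elementary and permutation matrices. Gaussian elimination, which does not depend on $n$, and Lemma \ref{additive} then give them in general. It follows that $\mu(A)\ge0$ and that the homogeneous rational function $\sigma(A)$ has no poles.

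Write $F=F_A$ and $E=\Ext^1_\D(F,\D)$. A free resolution of $F$ reduces modulo $\pi$ to one of $F/\pi F$. Hence $\Ext^i_\D(F,R)=\Ext^i_R(F/\pi F,R)$, and this vanishes for $i=0$ because $m_0(A)=0$. The sequence $0\to\D\xrightarrow{\pi}\D\to R\to0$ now shows that $E$ is $\pi$-torsion-free and that
$$E/\pi E\hookrightarrow\Ext^1_R(F/\pi F,R).$$
Thus $E$ is a lattice in the right module $\Ext^1_\D(M_A,\D)[1/\pi]=(\D^r/A\D^r)[1/\pi]$.

Suppose that $\sigma(A)\notin\p$. By (\ref{divisor}), the support of $(F/\pi F)_\p$ has codimension at least two. As $R_\p$ is regular, $\Ext^1_R(F/\pi F,R)_\p=0$, and so $(E/\pi E)_\p=0$. We repeat the previous paragraph with left and right exchanged. It shows that $F'=\Ext^1_\D(E,\D)$ is a lattice in $M_A[1/\pi]$ and that $F'/\pi F'$ embeds in $\Ext^1_R(E/\pi E,R)$. The latter module vanishes at $\p$, whence $m_\p(A)=0$.
\end{proof}

\begin{proposition}\label{valuation}
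Let $A\in M_r(\Lambda)$ be nonsingular, let $n$ be large, and let $\xi\in\F_\ell^d$. If $\sigma(A)(\xi)\ne0$, then
\begin{equation}\label{value}
v_\ell\bigl(\det(A\mid V_\xi^r)\bigr)=\ell^{d(n-1)}\Bigl(\mu(A)+\frac{\deg\sigma(A)}{\varphi(\ell^n)}\Bigr).
\end{equation}
If $r=1$ and $\sigma(A)(\xi)=0$, then the left side is strictly larger than the right side.
\end{proposition}
\begin{proof}
Put $V=V_\xi$. If $r=1$, write $A=\ell^{\mu(A)}\pi^{\deg\sigma(A)}h$ as in Lemma \ref{leading}. By Lemma \ref{lattice}, the only eigenvalue of $h$ on $V/\pi V$ is $\sigma(A)(\xi)$, and both claims follow.

Now let $r$ be arbitrary and $\sigma(A)(\xi)\neq0$. Tensoring a resolution of $F_A$ by finitely generated free modules with $V$ gives a complex of finite free $\cO$-modules. Its reduction modulo $\pi$ computes $\Tor^R_i(V/\pi V,F_A/\pi F_A)$. These groups vanish, because the two modules have disjoint supports by Lemma \ref{lattice} and Proposition \ref{purity}. By Nakayama's lemma, $\Tor_i^\D(V,F_A)=0$ for all $i\ge0$. Therefore
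$$\Tor_i^\D(V,M_A)=\Tor_i^\D(V,N_A).$$
For a finitely generated $R$-module $N$, we have $\Tor_i^\D(V,N)=\Tor_i^R(V/\pi V,N)$. A finite free resolution of $N$ over $R$ shows that the alternating sum of the lengths of these groups is $\rank_R(N)\rank_\cO(V)$. Filtering $N_A$ by powers of $\pi$, we find that the groups $\Tor_i^\D(V,M_A)$ are finite, and that the alternating sum of their $\cO$-lengths is $j(A)\rank_\cO(V)$.

On the other hand, these groups are the homology of $A\colon V^r\to V^r$. The kernel is finite, hence zero. So the cokernel has length $j(A)\ell^{d(n-1)}$, and (\ref{value}) follows from Proposition \ref{purity}.
\end{proof}

\section{$G$-towers of multigraphs}\label{towers}

Let $X$ be a finite connected multigraph with vertices $v_1,\ldots,v_r$. A \emph{voltage assignment} is a function $\alpha$ from its directed edges to $G$ with $\alpha(\bar e)=\alpha(e)^{-1}$. The derived multigraph $X_n$ has vertices $(v_i,g)$ with $g\in G/G_n$, and an edge from $(v_i,g)$ to $(v_j,g\alpha(e))$ for each edge $e$ from $v_i$ to $v_j$. When all the $X_n$ are connected, we call
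$$X=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots$$
a \emph{$G$-tower}, as in \cite{KM2}. The Laplacian of $X_n$ is right multiplication on $\Z[G/G_n]^r$ by the matrix $\Delta\in M_r(\Z[G])$ with entries
$$\Delta_{ij}=\delta_{ij}\deg(v_i)-\sum_{e\colon v_i\to v_j}\alpha(e).$$

The matrix $\Delta$ is nonsingular over $\Lambda$. Indeed, suppose $w\in\Lambda^r$ and $w\Delta=0$. Since $X_n$ is connected, the image of $w$ at level $n$ is a constant function, say with value $w_n\in\Z_\ell$. Then $w_n=\ell^dw_{n+1}$ for all $n$, so $w=0$.

\begin{theorem}\label{main}
Let $G$ be a uniform pro-$\ell$ group of dimension $d$. Consider a $G$-tower over a multigraph $X$, and let $\kappa_n$ be the number of spanning trees of $X_n$. Put
$$\mu=\mu(\Delta),\qquad\sigma=\sigma(\Delta),\qquad\lambda=\deg\sigma-1,$$
and define integers $\nu_n$ by
$$\ord_\ell(\kappa_n)=\mu\ell^{dn}+(\lambda+1)\frac{\ell^d-1}{\ell-1}\sum_{i=0}^{n-1}\ell^{(d-1)i}-dn+\nu_n.$$
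\begin{enumerate}
\item If $\sigma$ is anisotropic, then $\nu_n$ is constant for large $n$.
\item If $X$ is a bouquet and $\sigma$ is not anisotropic, then $\nu_n$ is strictly increasing for large $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By the matrix-tree theorem, $r\ell^{dn}\kappa_n$ is the product of the nonzero eigenvalues of $\Delta$ on $K[G/G_n]^r$. Decompose this space using the $e_\xi$. The summand with $\xi=0$ is $K[G/G_{n-1}]^r$, and it contains the kernel of $\Delta$. Hence
\begin{equation}\label{step}
\ord_\ell(\kappa_n)-\ord_\ell(\kappa_{n-1})+d=\sum_{\xi\ne0}v_\ell\bigl(\det(\Delta\mid V_\xi^r)\bigr).
\end{equation}
If $\sigma$ is anisotropic and $n$ is large, Proposition \ref{valuation} evaluates the sum as
$$\mu(\ell^{dn}-\ell^{d(n-1)})+(\lambda+1)\frac{\ell^d-1}{\ell-1}\ell^{(d-1)(n-1)},$$
which says that $\nu_n=\nu_{n-1}$. In the second case, the same proposition shows that the sum is strictly larger.
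\end{proof}

For a bouquet, the proof applies to $\nu_n-\nu_{n-1}$ as soon as $\varphi(\ell^n)>\lambda+1$. If $d=1$, then $\sigma$ is a nonzero monomial, hence anisotropic, and the formula reads $\mu\ell^n+\lambda n+\nu$. In the setting of \cite{MV2}, one has $\Delta=Q(-b_1^2g_1^{-1})$ for the power series $Q$ defined there, so $\mu$ and $\lambda$ agree with the invariants of that paper.

Let $f\mapsto f^*$ be the anti-involution of $\Z[G]$ induced by inversion. Over a bouquet, $\Delta$ is a sum of terms $2-g-g^{-1}$, one for each loop. Since $G$ is torsion-free, an element of $\Z[G]$ has this shape exactly when it is fixed by $*$, has augmentation zero, and has no positive coefficient away from the identity.

\begin{corollary}\label{existence}
For every $G$, there is a $G$-tower over a bouquet which has $\mu=0$, has anisotropic symbol, and has $g_1,\ldots,g_d$ among its voltages. In particular, the exact formula holds for some tower with group $G$.
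\end{corollary}
\begin{proof}
Let $\Phi\in R$ be a norm form of $\F_{\ell^d}/\F_\ell$. Lift its coefficients to $\Z$ and replace $T^{\bk}$ by $b^{\bk}$. This gives $f\in\Z[G]$ of augmentation zero with $\mu(f)=0$ and $\sigma(f)=\Phi$. Since $b_i^*=-b_ig_i^{-1}$, the element $f^*/\pi^d\in\D$ reduces to $\pm\Phi$. By Lemma \ref{leading}, $\mu(f^*f)=0$ and $\sigma(f^*f)=\pm\Phi^2$. Now $f^*f$ is an integral combination of elements $2-g-g^{-1}$. Adding multiples of $\ell$ to the coefficients changes neither $\mu$ nor $\sigma$. In this way we make all the coefficients nonnegative, and those belonging to the $g_i$ positive.
\end{proof}

\section{Non-abelian $\ell$-towers of bouquets}\label{bouquets}

We now show that the behavior can be very different without the condition on $\sigma$. Boschheidgen \cite{Bosch} and Kammeyer \cite{Kam} used the Heisenberg group to show that complex eigenvalue distributions and determinants on finite quotients need not have the expected limits. The computation (\ref{shift}) below is an $\ell$-adic relative of their examples.

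\begin{theorem}\label{failure}
Assume that $\Q_\ell\otimes L$ has a non-abelian solvable subalgebra. There is a family of $G$-towers over bouquets, indexed by $a\in\Z_\ell$ and all having $\mu=0$, such that the numbers
$$\tau_n(a)=\ell^{-dn}\ord_\ell(\kappa_n(a))$$
have the following properties.
\begin{enumerate}
\item If $a\in\Z$ and $a>0$, then $\liminf\tau_n(a)>0$.
\item If $a\in\Z$ and $a\le0$, then $\lim\tau_n(a)=0$.
\item Let $\varepsilon_n$ be positive numbers tending to $0$. For all $a$ in a dense $G_\delta$ subset of $\Z_\ell$, one has $\liminf\tau_n(a)=0$, while $\tau_n(a)>\varepsilon_n$ for infinitely many $n$.
\end{enumerate}
In particular, for some $a$ there is no polynomial $P$ with $\ord_\ell(\kappa_n(a))=P(\ell^n,n)$ for all large $n$.
\end{theorem}

The proof uses the following lemma, in which $\log$ is the $\ell$-adic logarithm.

\begin{lemma}\label{log}
Let $a\in\Z$, let $Q\ge\ell^2$ be a power of $\ell$, and put
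$$W(Y)=1+\frac{QY^a}{1+\ell Y}.$$
There is $w_0\in\Z_\ell$, which is zero if and only if $a>0$, with the following property. Let $M$ be a power of $\ell$, and let $\eta_1,\ldots,\eta_k$ be a list of $\ell$-power roots of unity which can be partitioned into cosets of the group of $M$-th roots of unity. Then
$$v_\ell\Bigl(\sum_{i=1}^k\log W(\eta_i)-kw_0\Bigr)\ge\frac{M}{|a|+1}.$$
\end{lemma}
\begin{proof}
For $|Y|_\ell=1$, we have
$$\log W(Y)=\sum_{j\ge1}\sum_{i\ge0}(-1)^{j-1}\frac{Q^j}{j}\binom{-j}{i}\ell^iY^{aj+i}=\sum_{m\in\Z}w_mY^m.$$
The term indexed by $(i,j)$ has valuation at least $i+j$, so $v_\ell(w_m)\ge|m|/(|a|+1)$. Summing over a coset kills $Y^m$ unless $M\mid m$, which gives the estimate. If $a>0$, no term contributes to $w_0$. If $a\le0$, the contributing terms have $i=|a|j$. The one with $j=1$ is $\pm Q\ell^{|a|}$ and the others have larger valuation, so $w_0\ne0$.
\end{proof}

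\begin{proof}[Proof of Theorem \ref{failure}]
Let $\mathfrak s$ be a non-abelian solvable subalgebra of minimal dimension. It has an ideal $\mathfrak h$ of codimension one, which is abelian by minimality. Then $H=L\cap\mathfrak h$ is an abelian subgroup of $G$. Write $L\cap\mathfrak s=H\oplus\Z_\ell x$. This is a direct summand of $L$, and $x$ normalizes $H$. So, with $N=\ell^n$, the group generated by $H$ and $x$ has image $H/NH\rtimes\Z/N\Z$ in $G/G_n$. Choose $y\in H\smallsetminus\ell H$ with $[x,y]\neq0$, and write $[x,y]=\ell^cz$ with $z\in H\smallsetminus\ell H$. Put
$$\beta=\ell^c-1\ge2\quad\text{and}\quad E(Y)=1+Y+\cdots+Y^{\beta-1}.$$

\emph{The towers.} For $a\in\Z_\ell$, the element
$$f_a=y^{-a}(1+\ell y)(1+E(y)x)\in\Z[G]$$
is a sum of $s=(\ell+1)\ell^c$ group elements $h_1,\ldots,h_s$. Start from the bouquet of Corollary \ref{existence}, and add $\ell$ loops for each of the voltages $h_i$ and $h_i^{-1}h_j$. The resulting Laplacian has the form $\Delta_a'=D-S_a$, where $S_a$ is a sum of $D$ group elements and the integer $D$ does not depend on $a$. We have not changed the Laplacian modulo $\ell$. Since $d\ge2$, Theorem \ref{main} shows that the numbers of spanning trees of this auxiliary tower satisfy $\ord_\ell(\kappa'_n(a))=O(\ell^{(d-1)n})$.

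Fix a power $Q\ge\ell^2$ of $\ell$ with $Q^2>D(2Qs+s^2)$, and put
$$u_a=Q+f_a\quad\text{and}\quad\Delta_a=u_a^*\Delta_a'u_a.$$
The coefficients of $Du_a^*u_a$ away from the identity are at most $D(2Qs+s^2)$, and they vanish outside the support of $S_a$. The coefficients of $u_a^*S_au_a$ are at least those of $Q^2S_a$. So the coefficients of $\Delta_a$ away from the identity are nonpositive, and they are negative at each $g_i$. Also, $\Delta_a$ is fixed by $*$ and has augmentation zero. It is therefore the Laplacian of a $G$-tower over a bouquet.

Modulo $\ell$, the element $u_a$ is a nonempty sum of distinct group elements, so $\mu(\Delta_a)=0$. The image of $\Delta_a$ in $\Z[G/G_n]$ depends only on $a$ modulo $\ell^n$, so each $\tau_n$ is locally constant. Taking determinants on the augmentation ideal of $\Q[G/G_n]$ gives
\begin{equation}\label{factor}
\kappa_n(a)=\kappa_n'(a)\cdot\det(u_a\mid\Q[G/G_n])^2/(Q+s)^2.
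\end{equation}

\emph{The determinant of $u_a$.} For $\chi\in H^\vee=\Hom(H,\Z_\ell)$ and $t\in\Z_\ell$, put
$$\psi_\chi(t)=\chi(x^tyx^{-t})=\chi(\exp(t\ad x)y)\quad\text{and}\quad y_t=\zeta^{\psi_\chi(t)}.$$
The function $\psi_\chi$ is a convergent power series with coefficients in $\Z_\ell$. The right regular representation of $H/NH\rtimes\Z/N\Z$ over $K$ is a direct sum of blocks indexed by $\chi$ modulo $N$. Each block has a basis indexed by $t\in\Z/N\Z$, on which $x$ acts by $t\mapsto t+1$ and $y$ acts diagonally by $y_t$. Now $u_a=y^{-a}(1+\ell y)(W(y)+E(y)x)$. Up to a unit, its determinant on the block of $\chi$ is therefore
\begin{equation}\label{shift}
\prod_{t\bmod N}W(y_t)-(-1)^N\prod_{t\bmod N}E(y_t).
\end{equation}
Let $\delta_n(\chi)$ be the valuation of (\ref{shift}). The space $K[G/G_n]$ consists of $\ell^{(d-1)n}$ blocks, with all classes $\chi$ occurring equally often. So (\ref{factor}) yields
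\begin{equation}\label{integral}
\tau_n(a)=2\int_{H^\vee}\frac{\delta_n(\chi)}{N}\,d\chi+O(\ell^{-n}),
\end{equation}
where $d\chi$ is the Haar probability measure. The determinant of $u_a$ on a block is a nonzero cyclotomic integer whose complex conjugates have absolute value at most $(Q+s)^N$. Since $\ell$ is totally ramified in $\Q(\zeta)$, we get
\begin{equation}\label{dominated}
0\le\delta_n(\chi)/N\le\log_\ell(Q+s),
\end{equation}
where $\log_\ell$ is the real logarithm to base $\ell$.

\emph{Proof of (1).} Suppose that $\chi(y)$ and $\chi(z)$ are units. Such $\chi$ form a nonempty open set. By (\ref{conj}),
$$v_\ell(\psi_\chi(t)-\psi_\chi(t'))=c+v_\ell(t-t').$$
Let $n>c$ and $M=\ell^{n-c}$. Then the $y_t$ run exactly $\ell^c$ times through the solutions of $Y^M=\omega$, where $\omega=y_0^M$ has order $\ell^c$. As $E(Y)=(1-Y^\beta)/(1-Y)$ and $\ell\nmid\beta$,
$$\prod_tE(y_t)=\Bigl(\frac{1-\omega^{-1}}{1-\omega}\Bigr)^{\ell^c}=(-\omega^{-1})^{\ell^c}=(-1)^N.$$
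So (\ref{shift}) equals $\prod W(y_t)-1$. The logarithm is an isometry on $1+\ell^2\cO$, and Lemma \ref{log} gives $\delta_n(\chi)\ge\ell^{n-c}/(a+1)$. Now (1) follows from (\ref{integral}).

\emph{Proof of (2).} We first check that, for almost all $\chi$, the functions $\psi_\chi(t)$ and $\psi_\chi'(t)=\ell^c\chi(x^tzx^{-t})$ have no common zero in $\Z_\ell$. If $z\in\Q_\ell y$, this holds whenever $\chi(y)\ne0$. Otherwise, for fixed $t$ and $k$, the set of $\chi$ with
$$\chi(x^tyx^{-t})\equiv\chi(x^tzx^{-t})\equiv0\pmod{\ell^k}$$
has measure $O(\ell^{-2k})$ uniformly in $t$, and it depends only on $t$ modulo $\ell^k$. The exceptional set thus has measure $O(\ell^{-k})$ for every $k$, as required.

Fix $\chi$ outside the exceptional set. By compactness, there is $k$ such that $\psi_\chi(t)$ and $\psi'_\chi(t)$ are never both divisible by $\ell^k$. Let $n>2k$, and consider a residue class of $t$ modulo $\ell^k$. There are two cases.
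\begin{itemize}
\item We have $v_\ell(\psi_\chi)<k$ on the class. Then each $y_t$ differs from $1$, and its Galois conjugates form a union of cosets of the $\ell^{n-k}$-th roots of unity.
\item Otherwise $v_\ell(\psi_\chi')=i<k$ on the class. By Hensel's lemma, $\psi_\chi$ maps it onto a class modulo $\ell^{k+i}$, and modulo $N$ each value is taken $\ell^i$ times.
\end{itemize}
Hence the list of all $y_t^j$, with $t\in\Z/N\Z$ and $j\in(\Z/N\Z)^\times$, can be partitioned into cosets of the $\ell^{n-2k}$-th roots of unity. Moreover, the number $\rho_n$ of $t\in\Z/N\Z$ with $y_t=1$ is at most $\ell^{2k}$.

Take the norm from $K$ to $\Q_\ell$ of each of the two terms in (\ref{shift}). The difference of the two norms has valuation at least $\delta_n(\chi)$. The norm of $E(y_t)$ is $1$ if $y_t\ne1$, and $\beta^{\varphi(N)}$ if $y_t=1$. For large $n$ both norms lie in $1+\ell^2\Z_\ell$, and by Lemma \ref{log} the difference of their logarithms is
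$$\varphi(N)(Nw_0-\rho_n\log\beta)$$
up to an error of valuation at least $\ell^{n-2k}/(|a|+1)$. Here $w_0\ne0$ and $\log\beta\neq0$, and $\rho_n$ is bounded. So for large $n$, the displayed number has valuation at most $2n+v_\ell(w_0)$, whether or not $\rho_n=0$. It follows that $\delta_n(\chi)=O(n)$. By (\ref{dominated}), we may apply dominated convergence in (\ref{integral}), and (2) follows.

\emph{Proof of (3).} For $k\ge1$, the sets
$$\{a:\tau_n(a)>\varepsilon_n\text{ for some }n>k\}\quad\text{and}\quad\{a:\tau_n(a)<1/k\text{ for some }n>k\}$$
are open. The first contains the positive integers and the second the negative integers, so both are dense. Baire's theorem gives (3).

Finally, take $\varepsilon_n=1/n$ and $a$ as in (3). For a nonzero polynomial $P$, the number $P(\ell^n,n)$ is asymptotic to $Cn^i\ell^{jn}$ with $C\neq0$. If it were eventually equal to $\ord_\ell(\kappa_n(a))$, then $\liminf\tau_n(a)=0$ would force $j<d$. This contradicts $\tau_n(a)>1/n$ for infinitely many $n$.
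\end{proof}

Together with \cite[Theorem A]{DV}, this gives the following.

\begin{corollary}
If $G$ is solvable, then (\ref{greenberg}) holds for all $G$-towers if and only if $G$ is abelian.
\end{corollary}

The hypothesis of Theorem \ref{failure} excludes few groups. If all solvable subalgebras are abelian, then the radical is central, since the radical plus any line is solvable. By the Jacobson--Morozov theorem, the semisimple part then has no nonzero nilpotent element. The next section treats these groups too, at the cost of allowing branching.

\section{Branched $\ell$-towers}\label{ramified}

We use the formalism of \cite{GV} and \cite[\S3.1]{Kataoka}. In addition to a voltage assignment $\alpha$, choose a closed subgroup $I_v\subseteq G$ for each vertex $v$. The vertices of $X_n$ above $v$ are the cosets in $G/G_nI_v$. For each edge $e$ from $v$ to $w$ and each $g\in G/G_n$, there is an edge from $(v,gI_v)$ to $(w,g\alpha(e)I_w)$. If all the $X_n$ are connected, they form a \emph{branched $G$-tower}. Trivial groups $I_v$ give the towers of \S\ref{towers}.

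\begin{theorem}\label{branched}
For a uniform pro-$\ell$ group $G$ of dimension $d$, the following are equivalent.
\begin{enumerate}
\item The group $G$ is abelian.
\item In every branched $G$-tower, $\ord_\ell(\kappa_n)$ is eventually a polynomial in $\ell^n$ and $n$ of total degree at most $d$.
\item In every branched $G$-tower, $\ord_\ell(\kappa_n)/\ell^{dn}$ converges.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second by \cite[Theorem 1.1]{Kataoka}, and the second clearly implies the third. Suppose that $G$ is not abelian. Choose $x,y$ among the $g_i$ with $[x,y]=\ell^cz$ and $z\in L\smallsetminus\ell L$. As $x$ and $y$ are independent modulo $\ell$, we may assume, after exchanging them if necessary, that $y$ and $z$ are independent modulo $\ell$.

Put $q=\ell^2$. For $a\in\Z_\ell$, let $(a_1,a_2,a_3)=(0,2,a)$. The base has five vertices $v,w_0,w_1,w_2,w_3$, with
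$$I_v=1,\qquad I_{w_0}=G,\qquad I_{w_i}=x^{a_i}y^{\Z_\ell}x^{-a_i}\quad(i=1,2,3).$$
There are $q$ loops at $v$, each with voltage $x$. There are $(q-1)^2-3$ edges from $v$ to $w_0$ and one edge from $v$ to each of $w_1,w_2,w_3$, all with trivial voltage. Every level is connected through the single vertex above $w_0$.

Let $n>c$, $N=\ell^n$ and $M=\ell^{n-c}$. In $\Q[G/G_n]$, put
$$B=(1-qx)(1-qx^{-1}),\qquad\Pi=\frac1N\sum_{j=0}^{N-1}y^j,\qquad\Pi_i=x^{a_i}\Pi x^{-a_i}.$$
Delete from the Laplacian the row and column of the vertex above $w_0$. The block of the vertices above $v$ is right multiplication by $B$, and the block of the remaining vertices is $N$ times the identity. The matrix-tree theorem and a Schur complement give
\begin{equation}\label{schur}
\kappa_n(a)=N^{3\ell^{(d-1)n}}\det\bigl(B-\Pi_1-\Pi_2-\Pi_3\mid K[G/G_n]\bigr).
\end{equation}

The element $\gamma=z^{\ell^{n-1}}$ of $G/G_n$ is central of order $\ell$, and it is not a power of $y$. Write $K[G/G_n]=U_0\oplus U_1$, where $\gamma-1$ is zero on $U_0$ and invertible on $U_1$. Then
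$$\dim U_1\Pi=(1-1/\ell)\ell^{(d-1)n}.$$
By (\ref{conj}), the element $x^M$ commutes with $y$ in $G/G_n$, and $x^{M/\ell}yx^{-M/\ell}=y\gamma$. Hence the part of the determinant (\ref{schur}) coming from $U_0$ is unchanged when $a$ is replaced by $a+M/\ell$.

We next compute the part coming from $U_1$. Let $k=k'\ell^i$ with $\ell\nmid k'$ and $i<n-c$, and put $y'=y^{\ell^{n-c-1-i}}$. By (\ref{conj}), $x^ky'=\gamma^{k'}y'x^k$ in $G/G_n$. So $\Pi x^k\Pi=\gamma^{k'}\Pi x^k\Pi$, and therefore
\begin{equation}\label{vanish}
\Pi x^k\Pi=0\text{ on }U_1\text{ unless }M\mid k.
\end{equation}
The element $B$ is a unit of $\Z_\ell[G/G_n]$, with $\ell$-adically convergent inverse
$$B^{-1}=(1-q^2)^{-1}\sum_{k\in\Z}q^{|k|}x^k.$$
Factor $\Pi_iB^{-1}$ as $(x^{a_i}\Pi)(\Pi x^{-a_i}B^{-1})$ and use the identity $\det(1-CC')=\det(1-C'C)$. Up to a unit, the determinant on $U_1$ is then that of the block matrix $(\delta_{ij}-\Pi x^{-a_i}B^{-1}x^{a_j}\Pi)$ on $(U_1\Pi)^3$. Assume that $a\in\Z$, and diagonalize $x^M$ on $U_1\Pi$. By (\ref{vanish}), we obtain the product, over the eigenvalues $\omega$ with multiplicity, of the determinants of the integral $3\times3$ matrices
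$$C(a,\omega)=\Bigl(\delta_{ij}+\frac1{q^2-1}\sum_{m\in\Z}q^{|mM+a_i-a_j|}\omega^m\Bigr)_{i,j}.$$

Fix an integer $a\ge2$. As $n\to\infty$, the matrix $C(a,\omega)$ tends $\ell$-adically, and uniformly in the root of unity $\omega$, to
$$\frac1{q^2-1}\begin{pmatrix}q^2&q^2&q^a\\q^2&q^2&q^{a-2}\\q^a&q^{a-2}&q^2\end{pmatrix}.$$
This has determinant $-q^{2a-2}/(q^2-1)\ne0$, so $v_\ell(\det C(a,\omega))=4a-4$ for large $n$. In contrast, the first two rows of $C(a+M/\ell,\omega)$ are both congruent to $(q^2,q^2,0)/(q^2-1)$ modulo $q^{M/\ell-a}$. Its determinant thus has valuation at least $2(M/\ell-a)$. Writing $\tau_n(a)=\ell^{-dn}\ord_\ell(\kappa_n(a))$ and $\varepsilon=\ell^{-c-2}$, we conclude that
\begin{equation}\label{jump}
\tau_n(a+\ell^{n-c-1})-\tau_n(a)\ge(1-1/\ell)\ell^{-n}\bigl(2\ell^{n-c-1}-6a\bigr)\ge\varepsilon
\end{equation}
for large $n$. Note that $\varepsilon$ does not depend on $a$.

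Each $\tau_n$ is locally constant on $\Z_\ell$. Suppose that $\tau_n(a)$ converges for every $a\in\Z_\ell$. Then the closed sets
$$\{a:|\tau_n(a)-\tau_m(a)|\le\varepsilon/3\text{ for all }n\ge m\},\qquad m\ge1,$$
cover $\Z_\ell$. By Baire's theorem one of them contains a ball, which we shrink so that $\tau_m$ is constant on it. For $n\ge m$, the function $\tau_n$ varies by at most $2\varepsilon/3$ on this ball. But the ball contains an integer $a\ge2$, and also $a+\ell^{n-c-1}$ for large $n$. This contradicts (\ref{jump}).
\end{proof}

\section{Examples}\label{examples}

In the first two examples, the conclusion of Lemma \ref{leading} can be checked directly for every $n\ge1$. So (\ref{step}) determines $\ord_\ell(\kappa_n)$ at every level, starting from $\kappa_0=1$.

\begin{enumerate}
\item Let $\ell\equiv3\pmod4$ and $d=2$. For instance, $G$ may be the non-abelian group $\Z_\ell\rtimes(1+\ell\Z_\ell)$. Take two loops with voltages $g_1$ and $g_2$. Then $\Delta=-b_1^2g_1^{-1}-b_2^2g_2^{-1}$, and $\Delta/\pi^2$ reduces to the anisotropic form $-(T_1^2+T_2^2)$. So $\mu=0$, $\lambda=1$, and
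$$\ord_\ell(\kappa_n)=2(\ell+1)\frac{\ell^n-1}{\ell-1}-2n$$
for all $n\ge0$. For $\ell=3$, the first level is the product of two triangles, which has $2^4\cdot3^6$ spanning trees, in agreement with the formula.

\item Let $\ell=5$, and let $G$ be the kernel of ${\rm SL}_2(\Z_5)\to{\rm SL}_2(\F_5)$, so that $d=3$. Take six loops with voltages $g_i$ and $g_i^2$ for $i=1,2,3$. With $s_i=2-g_i-g_i^{-1}$, we have $\Delta=\sum(5s_i-s_i^2)$. Thus $\Delta/\pi^4$ reduces to $-(T_1^4+T_2^4+T_3^4)$, which is anisotropic over $\F_5$. So $\mu=0$, $\lambda=3$, and
$$\ord_5(\kappa_n)=\frac{31}{6}(25^n-1)-3n$$
for all $n\ge0$. The first level is the product of three copies of the complete graph $K_5$. Its nonzero Laplacian eigenvalues are $5$, $10$ and $15$, with multiplicities $12$, $48$ and $64$, which confirms $\ord_5(\kappa_1)=121$.

\item Let $\ell=3$, and let $G=y^{\Z_3}\rtimes x^{\Z_3}$ with $xyx^{-1}=y^4$. In \S\ref{bouquets} we then have $c=1$ and $E(Y)=1+Y$. Take $a=1$. If $\chi(y)$ is a unit and $M=3^{n-1}$, then (\ref{shift}) equals
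$$\Bigl(\frac{1+(3+Q)^M\omega}{1+3^M\omega}\Bigr)^3-1,$$
where $\omega$ has order $3$. This has valuation $3^{n-1}+n-1+\ord_3(Q)$. Such $\chi$ have measure $2/3$, so (\ref{integral}) gives
$$\liminf_{n\to\infty}\frac{\ord_3(\kappa_n)}{9^n}\ge\frac49,$$
although $\mu=0$.
\end{enumerate}

\end{document}
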